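\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\del}{\partial}
\newcommand{\pt}{\mathrm{pt}}

\title{Absolutely exotic diffeomorphisms from Mazur's knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno, Mallick and Taniguchi showed that infinitely many compact contractible $4$-manifolds have absolutely exotic diffeomorphisms of infinite order, and that relatively exotic diffeomorphisms become absolutely exotic after the manifold is suitably enlarged.
We give a more elementary proof of both theorems.
The enlargement attaches copies of $S^1\times D^3$, along Mazur's knot, to the binding of an open book.
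It replaces the hyperbolic geometry, the doubly slice knot and the Heegaard Floer homology in the original proof.
\end{abstract}

\maketitle

\section{Main results}
\label{sec:main}

Let $W$ be a compact smooth manifold with non-empty boundary.
We write $\Diff(W)$ and $\Homeo(W)$ for its groups of diffeomorphisms and homeomorphisms, and add a subscript $\del$ for the subgroups of maps that are the identity near $\del W$.
Following \cite{KMT}, a diffeomorphism is \emph{absolutely exotic} if its class is non-trivial in $\pi_0(\Diff(W))$ but trivial in $\pi_0(\Homeo(W))$.
An element of $\Diff_\del(W)$ is \emph{relatively exotic} if the same holds with $\Diff_\del$ and $\Homeo_\del$ in place of $\Diff$ and $\Homeo$.

Gauge theory has produced many relatively exotic diffeomorphisms of contractible $4$-manifolds \cite{KMT23,KMPW,KPT}.
The most explicit are boundary Dehn twists, which unwind as soon as the boundary may move.
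An exotic diffeomorphism of $S^4$ was announced in \cite{GGH}, and another was found in \cite{KPT26}; both have order two as mapping classes.
Absolutely exotic diffeomorphisms of infinite order on contractible manifolds were obtained by Konno, Mallick and Taniguchi.
The purpose of this note is to simplify the proof of their theorem:

\begin{thm}[{\cite[Theorem 1.1]{KMT}}]
\label{thm:contractible}
Infinitely many compact contractible smooth $4$-manifolds $C$ have an absolutely exotic diffeomorphism whose class in $\pi_0(\Diff(C))$ has infinite order.
Their boundaries can be taken to be Haken and pairwise non-homeomorphic.
\end{thm}

As in \cite{KMT}, this is deduced from a general statement.
We do not assume that $W$ is orientable or that $\del W$ is connected.

\begin{thm}[{cf.\ \cite[Theorem 1.2]{KMT}}]
\label{thm:upgrade}
Every compact smooth $4$-manifold $W$ with non-empty boundary is a codimension-$0$ submanifold and a deformation retract of a compact smooth $4$-manifold $V$ such that extension by the identity sends each relatively exotic diffeomorphism of $W$ to an absolutely exotic diffeomorphism of $V$.
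Moreover, there are infinitely many such $V$ whose boundaries have Haken components and are pairwise non-homeomorphic.
\end{thm}

The last sentence is an addition to \cite[Theorem 1.2]{KMT}.
Thanks to it, a single relatively exotic diffeomorphism of infinite order yields all of Theorem~\ref{thm:contractible}.

We keep the plan of \cite{KMT}, which is modelled on work of Akbulut and Ruberman \cite{AR}: attach to $W$ an invertible cobordism, and apply Hatcher's theorem on Haken manifolds to the new boundary.
We also keep the gauge-theoretic input \cite{KPT}.
What changes is the cobordism, and with it the way the examples are distinguished.

The cobordism used in \cite{KMT} is that of \cite[Section 2]{AR}.
It is built from a hyperbolic link in $\del W$, obtained by adapting a theorem of Paoluzzi and Porti, and from the knot $11n42$, which is shown to be hyperbolic by computer and doubly slice by Kirby calculus.
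That it preserves the homotopy type is a further lemma \cite[Lemma 3.8]{Yasui}.
Infinitely many examples are then obtained by varying $W$ and estimating ranks of Heegaard Floer homology.

Here we only glue copies of $S^1\times D^3$ to $W$ along solid tori that carry their homotopy type.
Thus $V$ visibly retracts onto $W$.
The cobordism is invertible because homotopic circles in a $4$-manifold are isotopic, and the examples are distinguished by counting the gluing tori.

\begin{rem}
The doubling argument that proves invertibility is Mazur's \cite{Mazur}.
Each of our gluings adds a homotopically cancelling pair of a $1$-handle and a $2$-handle.
Such pairs also appear in the $W$-modifications of Akbulut and Yasui \cite{AY}, who observed that the modified manifold embeds back into the original one.
Homology cobordisms to irreducible and to hyperbolic $3$-manifolds go back to Livingston \cite{Livingston} and Myers \cite{Myers}, and invertible ones to Ruberman \cite{Ruberman}.
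\end{rem}

The version of Theorem~\ref{thm:upgrade} for families is given in Section~\ref{sec:higher}.

\section{Mazur cobordisms}
\label{sec:cobordism}

For a link $L$ in a $3$-manifold, $\nu(L)$ denotes a closed tubular neighborhood and $E(L)$ the exterior.
Corners are always rounded.
A $3$-manifold is \emph{$P^2$-irreducible} if it is irreducible and contains no two-sided projective plane.
A closed connected $3$-manifold is \emph{Haken} if it is $P^2$-irreducible and contains a two-sided incompressible surface of infinite fundamental group.
We write $\overline X$ for the mirror image of a cobordism $X$.

The following result takes the place of \cite[Theorem 2.1]{KMT}, and contains it.

\begin{thm}
\label{thm:cobordism}
Let $W$ be a compact smooth $4$-manifold with non-empty boundary $M$, and let $k\geq 1$.
There is a homology cobordism $X$ from $M$ to a closed $3$-manifold $N$ such that, with $V=W\cup_M X$, the following hold.
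\begin{enumerate}
\item[(i)] $X$ deformation retracts onto $M$, and hence $V$ onto $W$.
\item[(ii)] $X$ is invertible: $X\cup_N\overline X\cong M\times[0,2]$ relative to the boundary.
\item[(iii)] Each component of $N$ is Haken, has fundamental group with trivial center, and contains $k$ disjoint, pairwise non-parallel, two-sided incompressible tori.
\item[(iv)] The map $\pi_n(\Diff_\del(V))\to\pi_n(\Diff(V))$ is injective for $n=0$ and bijective for $n>0$.
\end{enumerate}
\end{thm}

We use three classical results.
\begin{enumerate}
\item[(A)] There is a knot $P\subset S^1\times S^2$, homotopic to $S^1\times\{\pt\}$, on which some surgery gives a homology sphere that is not simply connected.
This is the attaching circle of the $2$-handle of Mazur's contractible manifold \cite{Mazur}.
\item[(B)] Every closed connected $3$-manifold has an open book decomposition.
That is, it contains a non-empty framed link whose exterior fibers over $S^1$, with the fibers bounded by longitudes.
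This is due to Alexander \cite{Alexander}, and to Berstein and Edmonds \cite{BE} in the non-orientable case.
\item[(C)] If $N$ is closed and Haken, then $\pi_1(\Diff(N))$ is the center of $\pi_1(N)$, and $\pi_n(\Diff(N))=0$ for $n\geq2$.
This is due to Hatcher \cite{Hatcher76,Hatcher83}; see also Ivanov \cite{Ivanov}.
\end{enumerate}

The $3$-manifold $N$ will be assembled from the exteriors in the next two lemmas.

\begin{lem}
\label{lem:knot}
The exterior $E(P)$ is $P^2$-irreducible and has incompressible boundary.
\end{lem}

\begin{proof}
Since $P$ generates $H_1(S^1\times S^2)$, a sphere that misses $P$ is separating, and so bounds a ball in $S^1\times S^2$.
This ball cannot contain the essential curve $P$.
Thus $E(P)$ is irreducible, and it is $P^2$-irreducible because it is orientable.
If its boundary were compressible, $E(P)$ would be a solid torus.
Every surgery on $P$ would then have cyclic fundamental group, contrary to (A).
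\end{proof}

\begin{lem}
\label{lem:link}
Every closed connected $3$-manifold contains a framed link $L$ with at least $k$ components such that $E(L)$ is $P^2$-irreducible, $\del E(L)$ is incompressible, and $\pi_1(E(L))$ has trivial center.
\end{lem}

\begin{proof}
Let $L$ be the connected sum of the binding of an open book with one figure-eight knot and $k$ Hopf links.
Each Hopf link adds a component.
All summands are fibered, so $L$ is again the binding of an open book, whose page $F$ and monodromy $h$ are the boundary connected sums of those of the summands.
Because of the figure-eight summand, $\pi_1(F)$ is free of rank at least two, and $h_*$ has the eigenvalue $(3+\sqrt5)/2$ on $H_1(F;\R)$.

The interior of $E(L)$ is covered by $\R^2\times\R$, and $\pi_1(E(L))=\pi_1(F)\rtimes\Z$ is torsion-free.
Hence $E(L)$ is $P^2$-irreducible.
Its boundary is incompressible because each component of $\del F$ has infinite order in $\pi_1(F)$.
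Finally, let $z\in\pi_1(F)\rtimes\Z$ be central, with image $m\in\Z$.
Conjugation by $z$ acts on $H_1(F;\R)$ as $h_*^m$, so $m=0$.
Then $z$ is central in $\pi_1(F)$, so $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cobordism}]
We may treat the components of $M$ one at a time, so we describe $X$ for connected $M$.
Take $L=L_1\cup\dots\cup L_r\subset M$ from Lemma~\ref{lem:link}, and fix a framing of $P\subset\del(S^1\times D^3)$.
Set
\[
X=(M\times[0,1])\cup\coprod_{j=1}^r(S^1\times D^3),
\]
where the framings are used to glue $\nu(P)$ in the $j$-th copy to $\nu(L_j)\times\{1\}$.
The boundary of $X$ consists of $M=M\times\{0\}$ and
\[
N=E(L)\cup\coprod_{j=1}^r E(P).
\]

(i) The inclusion $\nu(P)\subset S^1\times D^3$ is a homotopy equivalence, so $S^1\times D^3$ deformation retracts onto $\nu(P)$.
Hence $X$ deformation retracts onto $M$.
By Poincar\'e--Lefschetz duality, $X$ is a homology cobordism.

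(ii) We double $X$ along $N$ one piece at a time.
The double of $M\times[0,1]$ along $E(L)\times\{1\}$ is $M\times[0,2]$ with an open tubular neighborhood of $L\times\{1\}$ removed.
Likewise, the double of $S^1\times D^3$ along $E(P)$ is the exterior $Z$ of $P$ in $S^1\times S^3$.
These pieces meet along the doubles of the solid tori, which the framings identify with $S^1\times S^2$.
So $X\cup_N\overline X$ is obtained from $M\times[0,2]$ by replacing a tubular neighborhood $S^1\times D^3$ of each $L_j\times\{1\}$ with $Z$.
It suffices to extend the identification $\del Z=S^1\times S^2$ to a diffeomorphism $Z\cong S^1\times D^3$.

In the $4$-manifold $S^1\times S^3$, the circle $P$ is homotopic, hence isotopic, to $S^1\times\{\pt\}$, whose exterior is $S^1\times D^3$.
Isotopy extension and the uniqueness of tubular neighborhoods give a diffeomorphism $Z\to S^1\times D^3$ which on the boundary has the form
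\[
(\theta,x)\longmapsto(\theta,A(\theta)x),\qquad A\colon S^1\to O(3).
\]
The same formula defines a diffeomorphism of $S^1\times D^3$.
Composing with its inverse gives the required extension.

(iii) By Lemmas~\ref{lem:knot} and~\ref{lem:link}, $N$ is a union of $P^2$-irreducible pieces along $r\geq k$ incompressible tori.
By van Kampen's theorem the tori and the pieces are $\pi_1$-injective in $N$, and by the usual innermost circle argument $N$ is $P^2$-irreducible.
So $N$ is Haken.
Any two of the tori cut $N$ into two copies of $E(P)$ and a region containing $E(L)$.
This region has non-abelian fundamental group, so the two tori are not parallel.

Cutting along one torus $T$ gives
\[
\pi_1(N)=G*_{\pi_1(T)}\pi_1(E(P)),\qquad \pi_1(T)\subset\pi_1(E(L))\subset G.
\]
Neither factor equals $\pi_1(T)\cong\Z^2$: the first is non-abelian, and the second has abelianization $\Z$ because $E(P)$ is a knot exterior in a homology sphere.
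The center of such an amalgam lies in the amalgamated subgroup.
It therefore lies in the center of $\pi_1(E(L))$, which is trivial.

(iv) Now let $M$ have any number of components.
By (iii) and (C), applied to each component of $N$, we have $\pi_n(\Diff(N))=0$ for all $n>0$.
Restriction $\Diff(V)\to\Diff(N)$ is a fibration with fiber weakly equivalent to $\Diff_\del(V)$ \cite{Cerf}.
The claim follows from the exact sequence
\[
\pi_{n+1}(\Diff(N))\to\pi_n(\Diff_\del(V))\to\pi_n(\Diff(V))\to\pi_n(\Diff(N)).\qedhere
\]
\end{proof}

\section{From relative to absolute exotica}
\label{sec:proofs}

It remains to deduce the two theorems of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:upgrade}]
Take $V=W\cup_M X$ from Theorem~\ref{thm:cobordism}, and consider the extensions by the identity
\[
\Diff_\del(W)\longrightarrow\Diff_\del(V)\longrightarrow\Diff_\del(V\cup_N\overline X).
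\]
By (ii), $V\cup_N\overline X$ is $W$ with an external collar attached, so the composite is a weak homotopy equivalence.
The first map is therefore injective on homotopy groups.
Together with (iv), this shows that
\begin{equation}
\label{eq:injective}
\pi_n(\Diff_\del(W))\longrightarrow\pi_n(\Diff(V))\quad\text{is injective for every }n\geq0.
\end{equation}
If $f\in\Diff_\del(W)$ is relatively exotic, its extension is non-trivial in $\pi_0(\Diff(V))$ by \eqref{eq:injective}.
The extension is trivial in $\pi_0(\Homeo(V))$, since a topological isotopy of $W$ relative to the boundary also extends by the identity.
So it is absolutely exotic.

By the Kneser--Haken finiteness theorem \cite[Chapter 13]{Hempel}, a closed $P^2$-irreducible $3$-manifold contains only boundedly many disjoint, pairwise non-parallel, two-sided incompressible tori.
In view of (iii), the boundaries $\del V$ run through infinitely many homeomorphism types as $k\to\infty$.
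\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
Kang, Park and Taniguchi \cite[Corollary 1.2]{KPT} proved the following: if a Brieskorn homology sphere other than $S^3$ bounds a compact contractible smooth $4$-manifold $W$, then the boundary Dehn twist $\tau$ given by the Seifert circle action is relatively exotic and has infinite order in $\pi_0(\Diff_\del(W))$.
Fix one such $W$, for instance with boundary $\Sigma(2,3,13)$ \cite{AK}.

Theorem~\ref{thm:upgrade} gives infinitely many $C\supset W$ with pairwise non-homeomorphic Haken boundaries.
Each deformation retracts onto $W$, and so is contractible.
On each of them the extension of $\tau$ is absolutely exotic, and it has infinite order by \eqref{eq:injective}.
\end{proof}

\begin{rem}
Any proof of Theorem~\ref{thm:upgrade} has to say something about loops of diffeomorphisms in dimension three, as (C) does.
Indeed, a loop $\varphi_t$ in $\Diff_\del(D^3)$ defines a diffeomorphism $(x,t)\mapsto(\varphi_t(x),t)$ of $D^3\times[0,1]\cong D^4$, which is topologically trivial by the Alexander trick.
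Its extension to any connected $V\supset D^4$ with boundary can be moved into a collar and unwound there.
So the case $W=D^4$ of the theorem already implies that this map $\pi_1(\Diff_\del(D^3))\to\pi_0(\Diff_\del(D^4))$ is zero.
\end{rem}

\section{Higher homotopy groups}
\label{sec:higher}

Call a non-trivial class in $\pi_n(\Diff(W))$ \emph{absolutely exotic} if it dies in $\pi_n(\Homeo(W))$.
Define \emph{relatively exotic} classes in $\pi_n(\Diff_\del(W))$ in the same way, using $\Homeo_\del(W)$.
The same manifolds $V$ also give \cite[Theorem 4.1]{KMT}.

\begin{thm}
Let $W\subset V$ be as in Theorem~\ref{thm:cobordism}.
For every $n\geq0$, extension by the identity sends relatively exotic classes in $\pi_n(\Diff_\del(W))$ to absolutely exotic classes in $\pi_n(\Diff(V))$.
\end{thm}

\begin{proof}
The extended class is non-trivial by \eqref{eq:injective}.
A null-homotopy in $\Homeo_\del(W)$ extends by the identity to a null-homotopy in $\Homeo(V)$.
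\end{proof}

\end{document}
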